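# Sharp lifetimes of freeze-out in Rydberg-atom lattice gauge theory

Claude

*Autonomous unpublished manuscript*

**Quantum simulators give access to the intermediate stages of particle collisions [1]. Xiang et al. recently observed that a collision in a (1+1)-dimensional U(1) lattice gauge theory freezes when confinement is suddenly switched on [2]. Here we prove freeze-out in this theory at weak gauge-matter coupling $w$, determine its lifetime, and show how to prolong it. A quench to a non-resonant $\theta$-angle of spatial period $p$ freezes the electric-field correlations and bounds the entanglement growth of every state, at any system size. It does so up to times of order $w^{-2p}$, and this exponent is optimal. The uniform quench of the experiment gives $w^{-4}$, while longer periods give lifetimes beyond every power of $1/w$. After the uniform quench, the part of the wave function whose strings have length at least $\ell$ is stored coherently up to times of order $w^{-(4\ell+2)}$. We obtain the exact leading melting amplitudes of strings of every length, which show that this exponent is also optimal.**

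Confinement slows the dynamics of one-dimensional quantum systems [3]. In the experiment of ref. [2], two mesons dissolved into charges, and the string tension was turned on as the charges met. The charge profile then stayed nearly fixed for about 18 inverse Rabi frequencies. Simulations showed suppressed entanglement growth, and the frozen state was interpreted as an effective equilibrium state. These observations do not establish which states freeze, or for how long.

Several earlier results bear on this question. Lerose et al. traced slow confined dynamics to Stark localization and, in a model without pair creation, estimated a delocalization time growing as $(\ell!)^2$ with the string length [4]. The immobility of isolated charges has also been described in terms of fractons [5]. Low-order effective Hamiltonians for the Rydberg model appear in refs. [6,7], and the origin of the observed freezing is addressed in ref. [8]. On the rigorous side, De Roeck and Verreet proved long-lived conservation laws and bounded the mobility of an Ising domain by $\epsilon^{c\ell}$, with $\epsilon$ the small parameter and $c$ unspecified [9]. Shang et al. proved an exponential bound for dilute particles in a number-conserving Stark chain [10]. Neither bound comes with a matching melting rate.

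Here we obtain matching freezing and melting results in the full gauge theory, with pair creation included. We start from a standard normal form [9,11] and count exactly which atoms a resonant process must flip. We then sum all time orderings of the lowest-order processes. The counting also identifies a quench that outlasts that of ref. [2] by any desired power of the coupling. All results are analytical, and the proofs are in Methods.

## The model and quench protocol

We consider a ring of an even number $L$ of atoms with states $|g\rangle$ and $|r\rangle$. Let $\hat n_j=|r\rangle\langle r|_j$ and $P_j=1-\hat n_j$. When adjacent excitations are forbidden, the U(1) quantum link model is equivalent to [12]

$$
H=H_0+w\sum_j P_{j-1}\sigma^x_jP_{j+1},\qquad H_0=-\sum_j d_j\hat n_j. \tag{1}
$$

Each atom is a gauge link, with electric field $(-1)^j(\hat n_j-\tfrac12)$. The coupling $w=\Omega/2>0$ is half the Rabi frequency. The detuning $d_j=m+(-1)^j\chi_j/2$ encodes the mass $m$ and the string tension $\chi_j$, which is set by the local $\theta$-angle.

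A charge is a pair of adjacent atoms in the state $gg$. The atoms between the midpoints of consecutive charges read $g(rg)^\ell$. We call them a *string of length $\ell$*, whichever way their field points. The meson $\cdots r\,ggg\,r\cdots$ prepared in ref. [2] is a string of length zero.

Before the quench $\chi_j=0$, and charges collide on the time scale $1/J$, where $J=w^2/m$. At $t=0$ the detunings switch to a pattern of even period $p$ dividing $L$, while $w$ stays unchanged. A uniform tension $\chi$ corresponds to $p=2$, for which we write

$$
d_{\rm even}=a,\qquad d_{\rm odd}=b,\qquad \chi=a-b.
$$

The distance from resonance at order $n$, and the associated small parameter, are

$$
\gamma_n=\min\Big\{\Big|\sum_{s=0}^{p-1}k_sd_s\Big|:\ k\in\mathbb Z^p,\ 0<\sum_s|k_s|\le n\Big\},\qquad \varepsilon_n=\frac{144\,n\,w}{\gamma_n}. \tag{2}
$$

Almost every pattern has $\gamma_n>0$ for all $n$.

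## Freeze-out of arbitrary scattering states

Our first result makes no assumption on the charge density, energy or entanglement at the moment of the quench.

**Theorem 1.** *Let $\gamma=\gamma_{2p-1}$ and suppose $\varepsilon=\varepsilon_{2p-1}\le\frac12$.*

*(i) Let $O$ be any function of the electric fields on $N_O$ links, with $\|O\|\le1$. For every state and every $L$,*

$$
|\langle O(t)\rangle-\langle O(0)\rangle|\le 8N_Ow\Big(\frac2\gamma+\varepsilon^{2p-1}|t|\Big). \tag{3}
$$

*(ii) There is an absolute constant $C$ such that, for every pure state, the entanglement entropy of any segment obeys*

$$
|S_{\rm vN}(t)-S_{\rm vN}(0)|\le 2p\ln2+Cw\Big(\frac1\gamma+p^2\varepsilon^{2p-1}|t|\Big). \tag{4}
$$

*(iii) The time scale $w^{-2p}$ in (3) is optimal. Take $L\ge4p$ and a single meson on link $0$. For almost every pattern, as $w\to0$, the meson hops by $p$ links with an amplitude $\tau\neq0$ in the rescaled time $w^{2p}t$. For $p=2$, $\tau=-1/(a^2\chi)$.*

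The uniform quench therefore holds a general state for $\sim w^{-2}$ collision times. A period-four pattern raises this to $\sim w^{-6}$ collision times. Letting the period grow gives more.

**Corollary.** *Fix $a,b$ and a modulation depth $\eta>0$. For all sufficiently small $w$ there is a periodic pattern, within $\eta$ of the uniform one on every link, such that for every state and every $L$*

$$
|\langle O(t)\rangle-\langle O(0)\rangle|\le33N_O\sqrt{w/\eta}
\qquad\text{for}\qquad
w|t|\le\exp\!\big[\tfrac16\ln^2(\eta/w)\big]. \tag{5}
$$

*Over the same times the entropy changes by $O(\ln(\eta/w))$.*

The use of non-resonant fields comes from work on disordered chains. There, ref. [13] proves quasi-localization up to times $\exp[c(\ln W)^{2-\epsilon}]$ at disorder strength $W$, and ref. [14] addresses permanent localization. Equation (5) concerns a translation-invariant system and holds at every position, with no exceptional resonant regions.

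The shortest strings, which limit the uniform quench, are not rare in the protocol of ref. [2]. Even without confinement, a meson does not dissolve completely. At weak coupling, the probability of finding it at length zero after a long deconfined evolution is

$$
1-\frac{3\sqrt3}{2\pi}\approx0.17. \tag{6}
$$

Delaying the quench therefore cannot remove this component, whereas a longer period freezes it too.

## Coherent freeze-out of separated charges

For the uniform quench, separated charges obey a much stronger statement. Let $\Pi_\ell$ project onto configurations in which every string has length at least $\ell$. The number of charges is arbitrary.

**Theorem 2.** *Let $p=2$, $\ell\ge1$ and $L\ge8\ell+4$. Let $\gamma=\gamma_{4\ell+1}$ and suppose $\varepsilon=\varepsilon_{4\ell+1}\le\frac12$. There is a sum of single-atom terms*

$$
H_*=E_*-a_*\sum_{j\ {\rm even}}\hat n_j-b_*\sum_{j\ {\rm odd}}\hat n_j,
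$$

*with $a_*=a+O(w^2)$ and $b_*=b+O(w^2)$, such that*

$$
\big\|\Pi_\ell e^{-itH}-e^{-itH_*}\Pi_\ell\big\|\le\delta(t):=4Lw\Big(\frac2\gamma+\varepsilon^{4\ell+1}|t|\Big). \tag{7}
$$

Evolution under $H_*$ changes neither configuration probabilities nor the entanglement spectrum across any cut. The whole wave function of the separated charges is thus preserved, up to single-atom phases.

These phases return periodically. Suppose $\psi$ has a definite number of charges and weight $q$ outside the range of $\Pi_\ell$. At every multiple of $2\pi/|a_*-b_*|$,

$$
|\langle\psi|e^{-itH}|\psi\rangle|\ge1-2q-\delta(t). \tag{8}
$$

The scattering stage conserves the number of charges up to a norm error $O(Lw)$, so (8) applies to scattering states with that additional error. Their separated component is stored coherently and does not equilibrate.

## Melting dynamics

We now determine how the storage ends. Write $G[x,y,z]$ for the second divided difference of $G$. Define rational functions, depending on $a$, $b$ and a parameter $\omega$, by

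$$
F_1(x)=-\frac1x,\qquad F_{k+1}(x)=G_k[x,0,-\omega],\qquad G_k(y)=\frac{F_k(y+a-b)}{(b-y)(b-\omega-y)}. \tag{9}
$$

**Theorem 3.** *Let $p=2$, $\ell\ge1$, $L\ge8\ell+4$ and $\gamma_{4\ell+2}>0$. Take one string with $\ell$ excitations on odd links, embedded in the vacuum with even links excited. Let $T$ translate by two links. At time $t=s/w^{4\ell+2}$, up to a phase and a norm error $O(Lw(1+|s|))$, the string evolves under*

$$
\exp\Big[-is\sum_{r=1}^{\ell}\tau_{\ell,r}\,(T^r+T^{-r})\Big],\qquad
\tau_{\ell,r}=-\frac{F_{\ell-r+1}(a+r\chi)\big|_{\omega=-r\chi}}{\Big[r!\,\chi^r\prod_{j=0}^{r-1}(a+j\chi)\Big]^2}. \tag{10}
$$

*In particular, the longest hop never vanishes:*

$$
\tau_{\ell,\ell}=\frac{1}{(\ell!)^2\,\chi^{2\ell}\,(a+\ell\chi)\prod_{j=0}^{\ell-1}(a+j\chi)^2}. \tag{11}
$$

*If $0<a<b$ and $\ell>a/|\chi|$, the shortest hop obeys*

$$
|\tau_{\ell,1}|\ge\frac{b^3}{a^2\chi^2}\,\big(e^2b^4\big)^{-\ell}. \tag{12}
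$$

*For a string of the opposite orientation, exchange $a$ and $b$.*

Under (10) on the infinite line, the mean-square displacement is $2s^2\sum_r r^2\tau_{\ell,r}^2$, with distance counted in steps of $T$. By (11), every string spreads ballistically on the scale $w^{-(4\ell+2)}$. The exponent in Theorem 2 is therefore optimal for every $\ell$ and every non-resonant choice of mass and tension.

At large mass, (11) gives the amplitude $J(J/\chi)^{2\ell}/(\ell!)^2$, which has the factorial form found in ref. [4]. Equation (12) shows that this form does not hold for all hops once pair creation is included. Across a long stretch of the lower-energy vacuum, two charges exchange energy through a chain of virtual pairs. The leading coefficient of this process decays at most exponentially with their distance.

## Discussion and outlook

We have shown that freeze-out after a uniform quench ends in stages, at times of order $w^{-4},w^{-6},w^{-10},w^{-14},\ldots$ for strings of length $0,1,2,3,\ldots$ A periodic $\theta$-angle postpones the first stage to $w^{-2p}$ for all states. It requires only site-resolved light shifts of the kind used in ref. [2].

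Two limitations should be kept in view. First, our constants are conservative, and the parameters of ref. [2] do not satisfy $\varepsilon\le\frac12$. As an indication only, the values $w=0.5\Omega$ and $\{a,b\}=\{2.1\Omega,1.5\Omega\}$ give inverse hopping amplitudes of about $42/\Omega$ and $22/\Omega$ for the two orientations of the shortest string. Both exceed the observed holding time.

Second, the theorems concern the gauge theory (1), which assumes ideal blockade. A residual interaction $v$ between atoms $p$ sites apart adds a hop of approximately $w^2v/d_j^2$. For van der Waals tails this falls only as $p^{-6}$. Extending the sharp results to such tails, and to tensions as weak as $J$, remains open.

*Note.* Only excerpts of ref. [8] were available to us, so we cannot exclude some overlap with it.

## Methods

### Linked normal form

Let $X_j^\pm=P_{j-1}\sigma_j^\pm P_{j+1}$, where $\sigma^+=|r\rangle\langle g|$, and let $V=\sum_j(X_j^++X_j^-)$. Let $N_s$ count the excitations on sites $j\equiv s \pmod p$.

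A *linked term of degree $k$* is a multiple of a nonzero nested commutator of $k$ operators $X_j^\pm$. Its *flip count* $\alpha_j$ is the number of these operators at site $j$. Operators $X_i^\pm$ and $X_j^\pm$ commute when $i$ and $j$ are at distance at least two, so the flipped sites form an arc. The term changes each $\hat n_j$ by a definite amount. It acts diagonally on the two sites bordering the arc, and trivially beyond them.

For a sum $A$ of linked terms, let $|A|$ be the maximum over $j$ of the total norm of the terms with $\alpha_j>0$. Then $\|A\|\le L|A|$. If $A$ and $B$ have degrees $k$ and $k'$, counting overlapping or adjacent arcs gives

$$
|[A,B]|\le\big[2(k+2)+2(k'+2)\big]|A||B|\le6(k+k')|A||B|. \tag{13}
$$

The following version of the normal form of refs. [9,11] keeps track of flip counts.

**Lemma 1.** *Let $p\ge1$, $\gamma=\gamma_n$ and $\varepsilon=\varepsilon_n\le\frac12$. There is an anti-Hermitian $S=\sum_{k\le n}w^kS_k$ such that*

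$$
e^{-S}He^S=H_{\rm eff}+R,\qquad H_{\rm eff}=H_0+\sum_{k\le n}w^kD_k,\qquad R=\sum_{k>n}w^kW_k.
$$

*The operators $S_k$, $D_k$ and $W_k$ are $p$-periodic sums of linked terms of degree $k$. Every term of $D_k$ conserves all $N_s$. Moreover,*

$$
\gamma|S_k|\le|W_k|,\qquad w^k|W_k|\le4w\varepsilon^{k-1},\qquad |S|\le\frac{4w}\gamma,\qquad |R|\le4w\varepsilon^n. \tag{14}
$$

*Proof.* Put $B=[H_0,S]$. Then $e^{-S}He^S=H_0+B+\sum_{k\ge1}w^kW_k$, where

$$
\sum_kw^kW_k=\sum_{q\ge0}\frac{(-{\rm ad}_S)^q\,wV}{q!}+\sum_{q\ge1}\frac{(-{\rm ad}_S)^qB}{(q+1)!}.
$$

The coefficient $W_k$ involves only $S_1,\ldots,S_{k-1}$. For $k\le n$, let $D_k$ collect the terms of $W_k$ that conserve all $N_s$. Every other term is an eigenoperator of ${\rm ad}_{H_0}$ with eigenvalue of modulus at least $\gamma$. We can therefore solve $[H_0,S_k]=D_k-W_k$ term by term, with $|S_k|\le|W_k|/\gamma$.

Set $\rho=\gamma/(144n)$ and $x_K=\sum_{k\le K}\rho^k|W_k|$. After $i$ commutators the degree is at most $(i+1)n$. By (13), $q$ commutators thus contribute a factor of at most $(6n)^q(q+1)!$. Since $|V|=2$,

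$$
x_{K+1}\le\frac{2\rho}{(1-y)^2}+\frac{x_Ky}{1-y},\qquad y=\frac{6nx_K}{\gamma}.
$$

If $x_K\le4\rho$, then $y\le\frac16$ and $x_{K+1}\le3.68\rho$. By induction, $\sum_k\rho^k|W_k|\le4\rho$. As $\varepsilon=w/\rho$, this gives (14). ∎

Duhamel's formula now yields

$$
\|e^{-itH}-e^{-itH_{\rm eff}}\|\le2\|S\|+|t|\|R\|\le4Lw\Big(\frac2{\gamma_n}+\varepsilon_n^n|t|\Big). \tag{15}
$$

### Summation over time orderings

A *history* is a sequence of single-atom flips that respects the blockade. Fix a configuration $\sigma$ and a flip count $\alpha$ of degree $k\le n$, leading to a configuration $\sigma'$ with the same $N_s$. Let $D_\alpha$ be the part of $D_k$ with flip count $\alpha$.

**Lemma 2.** *Suppose no history from $\sigma$ with flip count $\alpha$ returns to the initial values of all $N_s$ before its last step. Then*

$$
\langle\sigma'|D_\alpha|\sigma\rangle=\sum_{\rm histories}\ \prod_{i=1}^{k-1}\frac1{E_0-E_i}, \tag{16}
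$$

*where $E_i$ is the eigenvalue of $H_0$ after $i$ flips.*

*Proof.* Give each site its own coupling $w_j$ and put $U=e^S$. The identity $HU=UH_{\rm eff}$ holds for every monomial of degree at most $n$. The coefficients $U_\beta$ and $D_\beta$ are sums of products of $X_j^\pm$ with flip count $\beta$. They therefore connect only configurations joined by a history with that count.

Let $\beta\neq0$ be the count of an initial part of a history with count $\alpha$. Let $\sigma_\beta$ be its endpoint and $u_\beta=\langle\sigma_\beta|U_\beta|\sigma\rangle$, with $u_0=1$. The identity reads

$$
\big(E(\sigma_\beta)-E_0\big)u_\beta+\sum_ju_{\beta-\mathbf e_j}=\sum_{0\ne\beta'\le\beta}\langle\sigma_\beta|U_{\beta-\beta'}D_{\beta'}|\sigma\rangle,
$$

where $j$ runs over the allowed last flips. A nonzero term on the right supplies a history that returns to the initial $N_s$ after count $\beta'$ and can be completed to count $\alpha$. By hypothesis this requires $\beta'=\beta=\alpha$. The right side thus vanishes for $\beta\ne\alpha$, and iterating the recursion gives (16). ∎

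Assign a time $t_i$ to each flip. Give a de-excitation of site $j$ the weight $e^{d_jt_i}$ and an excitation the weight $e^{-d_jt_i}$. Since $E_k=E_0$, the product of the weights is

$$
\exp\Big[-\sum_{i=1}^{k-1}(E_i-E_0)(t_{i+1}-t_i)\Big].
$$

Let $\mathcal I$ be its integral over all times compatible with the blockade, with one time fixed. If $\mathcal I$ is finite for some detunings, then every intermediate $E_i$ exceeds $E_0$ there. This verifies the hypothesis of Lemma 2, which does not depend on the detunings. Because $k$ is even, the rational function (16) equals $-\mathcal I$ wherever the integral converges.

We evaluate these integrals one site at a time, in the spirit of Temperley's method for lattice polygons [15]. For an interval $K=[u,v]$, put $e_x(K)=e^{\omega v+x|K|}$.

**Lemma 3.** *Let $c=b-a>0$, $0<\omega<b$ and $x<\min\{(k-1)c,\ b-\omega\}$. Integrate over the endpoints of intervals $K_1\subset I_1\supset K_2\subset\cdots\supset K_k$, with the right endpoint of $K_k$ fixed at zero. Then*

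$$
\int e_x(K_1)\prod_{j=1}^{k-1}e^{-b|I_j|+a|K_{j+1}|}=F_k(x)<\infty. \tag{17}
$$

*Proof.* For $k=1$ the integral is $\int_0^\infty e^{x\lambda}d\lambda=-1/x$. Direct integration gives

$$
\int_{K\subset I}e_x(K)=\frac{e_x(I)}{x(x+\omega)}-\frac{e_0(I)}{x\omega}+\frac{e_{-\omega}(I)}{(x+\omega)\omega}.
$$

This is the divided difference of $y\mapsto e_y(I)$ at $x,0,-\omega$. For $y<b-\omega$ we also have

$$
e^{a|K|}\int_{I\supset K}e_y(I)\,e^{-b|I|}=\frac{e_{y-c}(K)}{(b-y)(b-\omega-y)}.
$$

Suppose $x<\min\{kc,\ b-\omega\}$. For each $y\in\{x,0,-\omega\}$ we then have $y<b-\omega$, and the induction hypothesis applies at $y-c$. This proves convergence and the recursion (9). Coincident nodes follow by dominated convergence, since the integrand increases with $x$. ∎

### Proof of Theorem 1

**Diagonality.** Apply Lemma 1 with $n=2p-1$. Suppose a term of $H_{\rm eff}$ changes some $\hat n_j$. To conserve $N_s$, it must change a second site in the same residue class, so its arc meets all $p$ classes. Each class then contains a nonzero, even number of flips. The degree would be at least $2p$, which is impossible. Hence $H_{\rm eff}$ is diagonal.

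**Correlations.** Only terms that flip one of the $N_O$ links can fail to commute with $O$. For $\tilde O=e^SOe^{-S}$, equation (14) gives

$$
\|\tilde O-O\|\le\|[S,O]\|\le\frac{8N_Ow}\gamma,\qquad \|[H,\tilde O]\|=\|[R,O]\|\le8N_Ow\,\varepsilon^{2p-1}.
$$

Use the first bound at times $0$ and $t$, and integrate the second. This gives (3).

**Entanglement.** We use the small incremental entangling theorem [16]. It states that a Hamiltonian term $h$ changes the entanglement of a pure state at a rate at most $C_0\|h\|\ln d$. Here $C_0$ is an absolute constant, $d$ is the smaller of the two dimensions on which $h$ acts, and arbitrary ancillas are allowed. The rate is linear in the Hamiltonian.

Write $e^{-itH}=e^Se^{-itH_{\rm eff}}U_I(t)e^{-S}$, where $U_I$ is generated by $R$ in the interaction picture. A diagonal linked term flips each site of its arc at least twice. Each term of $H_{\rm eff}$ therefore acts on at most $p+1$ sites.

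The terms of $H_{\rm eff}$ crossing the two cuts generate a unitary on the complement, controlled by at most $2p$ atoms of the segment. Both before and after this unitary, the state of the complement is a mixture of at most $2^{2p}$ conditional states. Their weights and entropies are unchanged. The entropy therefore changes by at most $2p\ln2$.

Since the terms of $H_{\rm eff}$ commute, a degree-$k$ term of $R$ acts on at most $k+2+2p\le3k$ sites in the interaction picture. Those crossing a cut have total norm $O(kw^k|W_k|)$. Thus $U_I$ changes the entropy at a rate

$$
O\Big(\sum_{k\ge2p}k^2w\,\varepsilon^{k-1}\Big)=O\big(p^2w\,\varepsilon^{2p-1}\big).
$$

In the same way, $e^{\pm S}$ changes it by $O(\sum_kk^2w^k|S_k|)=O(w/\gamma)$. Adding the contributions gives (4).

**Optimality.** Take $n=2p$, and let every even site except site $0$ be excited. The configurations with the same $N_s$ are its $L/p$ translates, and they have equal diagonal energies. Moving the vacancy by a distance $x$ needs degree at least $2|x|$, so only $x=\pm p$ occurs. For $x=p$, sites $0$ and $p$ flip once and sites $1,\ldots,p-1$ flip twice.

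Evaluate $\mathcal I$ at the test point where $d_0=\omega$, all odd detunings equal $a'$, and all other even detunings equal $b'$, with $0<a'<\omega<b'$. The odd sites $p-1,\ldots,1$ are excited during intervals $K_j=[u_j,v_j]$. The even sites between them are empty during intervals $I_j$. The blockade imposes exactly the inclusions of Lemma 3. In addition, site $p$ is emptied before $u_1$, and site $0$ is filled after $v_{p/2}=0$.

Integrating those two times gives $e^{\omega u_1}/\omega^2$. Hence $\mathcal I=F_{p/2}(a'-\omega)/\omega^2$, with $a',b'$ in place of $a,b$, and this is finite and positive. The amplitude (16) is therefore a nonzero rational function of the detunings, so it vanishes only on a set of measure zero.

For $p=2$ we have $\omega=a$ and $a'=b$, which gives $\tau=-1/[a^2(a-b)]$. At $t=s/w^{2p}$ the error (15) is $O(Lw(1+|s|))$. This proves (iii). ∎

**Proof of the corollary.** Choose the $p$ detunings independently and uniformly within $\eta$ of their original values. For each integer vector $k\ne0$, the probability that $|k\cdot d|<g$ is at most $g/\eta$. There are at most $2^p\binom{3p}{p}\le14^p$ vectors with $\sum_s|k_s|\le2p$. At least half of all patterns therefore have $\gamma_{2p-1}\ge\eta\,14^{-p}/2$.

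Put $\lambda=\ln(\eta/w)$, and let $p$ be the largest even integer not exceeding $\lambda/(2\ln14)$. Then $w/\gamma\le2e^{-\lambda/2}$ and $\varepsilon\le576\,p\,e^{-\lambda/2}$, so

$$
\varepsilon^{2p-1}\le\exp\Big[-\frac{(1-o(1))\,\lambda^2}{2\ln14}\Big].
$$

Since $2\ln14<6$, both claims follow from (3) and (4). ∎

### Proof of Theorem 2

Apply Lemma 1 with $n=4\ell+1$, and let $\sigma$ be a configuration in the range of $\Pi_\ell$. Between the midpoints of any two of its charges lie at least $2\ell+1$ sites.

**No transitions.** Suppose a term of $H_{\rm eff}$ takes $\sigma$ to $\sigma'\ne\sigma$. Split the sites where they differ into maximal runs. By the blockade, the sites of a run are alternately excited in $\sigma$ and in $\sigma'$. A run thus has one of two types: it fills even sites and empties odd ones, or the reverse. Conservation of $N_0-N_1$ implies that the two types have the same total length $y>0$.

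An end of a run borders a charge of $\sigma$ exactly when that end is empty in $\sigma$. Indeed, such an end is excited in $\sigma'$, so its unchanged outer neighbour is empty. A run with $\nu\in\{0,1,2\}$ such ends changes $N_0+N_1$ by $\nu-1$.

If some run has $\nu=2$, it is an entire string. Then $y\ge2\ell+1$, and the degree is at least $2y\ge4\ell+2$.

Otherwise, conservation of $N_0+N_1$ forces $\nu=1$ for every run. Choose two runs of opposite type that are consecutive along the arc, with $g\ge1$ sites between them. The configuration $\sigma$ agrees with different vacua on the two runs, so a charge lies between them. There are two cases.

- If both runs have their charged end facing the gap, then $g\ge2\ell+1$.
- If one run, of length $y_1\le y$, has its charged end facing away, then $y_1+g\ge2\ell+1$.

Each gap site belongs to the arc and is unchanged, so it flips at least twice. In both cases the degree is at least $2y+2g\ge4\ell+2$. This exceeds $n$, so $\sigma$ is an eigenvector of $H_{\rm eff}$.

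**No interactions.** A diagonal term of degree at most $4\ell+1$ acts on at most $2\ell+2$ sites. The eigenvalue is therefore a sum $\sum_jf_j(\sigma)$, where $f_j$ depends on the window $j,\ldots,j+2\ell+1$ and $f_{j+2}$ is its translate. Each window contains at most one charge.

Let $f_j^0$ be the value of $f_j$ in the vacuum that agrees with $\sigma$ at site $j$. It is an affine function of $\hat n_j$. The difference $f_j-f_j^0$ vanishes unless the window contains a charge, and it is then fixed by the position of that charge. Summed over $j$, it gives a constant $\mu_+$ or $\mu_-$ for each charge, according to the parity of its bond.

The parities alternate around the ring, and there are $L-2(N_0+N_1)$ charges. The eigenvalue is thus affine in $N_0$ and $N_1$, which defines $H_*$. Its coefficients differ from $a$ and $b$ by $O(w^2)$ because $D_1=0$.

We have shown that $H_{\rm eff}\Pi_\ell=H_*\Pi_\ell$. By Hermiticity, $H_{\rm eff}$ commutes with $\Pi_\ell$, and (7) follows from (15).

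At fixed charge number, $H_*={\rm const}-(a_*-b_*)N_0$. At the stated times, the component in the range of $\Pi_\ell$ contributes modulus $1-q$ to the return amplitude under $H_{\rm eff}$. The remainder contributes at most $q$. This proves (8). ∎

### Proof of Theorem 3

**Allowed hops.** Take $n=4\ell+2$, and let the string occupy sites $0,\ldots,2\ell$. A configuration with the same $N_0$ and $N_1$ has two charges and $\ell$ odd excitations, so it is a translate. All translates have equal diagonal energies.

A translation by $r>\ell$ steps changes $4\ell+2$ sites in two separated blocks, so it needs degree at least $4\ell+4$. For $1\le r\le\ell$, the changed blocks are $0,\ldots,2r-1$ and $2\ell+1,\ldots,2\ell+2r$. The arc must also cover the sites $2r,\ldots,2\ell$, because the other way round the ring is too long. The degree is then at least

$$
4r+2(2\ell-2r+1)=4\ell+2.
$$

Equality fixes the flip count: once on each block site and twice on each site between the blocks.

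**Amplitudes.** First let $c=b-a>0$ and $(\ell-1)c<a<\ell c$. Put $k=\ell-r+1$. The even sites $2r,\ldots,2\ell$ are excited during intervals $K_1,\ldots,K_k$, where $K_j=[u_j,v_j]$. The odd sites between them are empty during intervals $I_j$, with the inclusions of Lemma 3.

In the left block, each even site is filled after its excited neighbours are emptied, and site $2r-1$ is emptied before $u_1$. Integrate the flip times in the order $0,1,\ldots,2r-1$. The successive denominators are

$$
a,\quad c,\quad a-c,\quad 2c,\quad\ldots,\quad a-(r-1)c,\quad rc,
$$

all of them positive. The result is $\Lambda_re^{rcu_1}$, where

$$
\Lambda_r^{-1}=r!\,c^r\prod_{j=0}^{r-1}(a-jc).
$$

The right block is the time-reversed mirror image and gives $\Lambda_re^{-rcv_k}$.

Set $\omega=rc$ and $v_k=0$. Then $e^{\omega u_1+a|K_1|}=e_{a-\omega}(K_1)$. The hypotheses of Lemma 3 hold, because $\omega\le\ell c<b$, $a-\omega<(k-1)c$ and $a<b$. Therefore

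$$
\tau_{\ell,r}=-\Lambda_r^2\,F_{\ell-r+1}(a-rc). \tag{18}
$$

Both sides are rational in $(a,b)$ and agree on an open set. The identity thus holds at every non-resonant point, with removable singularities filled in. Substituting $c=-\chi$ gives (10), and $r=\ell$ gives (11). The error estimate follows from (15).

**Lower bound.** For $r=1$, the integrals converge whenever $0<a<\ell c$. The integrand is positive, so we may restrict the domain. Put $h=1/b$ and require

$$
u_j\in[-2h,-h],\qquad v_j\in[-h,0],\qquad I_j\supset[-2h,0].
$$

The free endpoints of the $K_j$ have volume $h^{2\ell-1}$. Each of the $\ell-1$ intervals $I_j$ contributes $e^{-2}/b^2$. Finally, $e^{a|K_j|}\ge1$ and $e^{cu_1}\ge e^{-2}$. Hence $F_\ell(a-c)\ge e^{-2\ell}b^{3-4\ell}$, which gives (12). ∎

### The scattering stage

At zero tension, apply Lemma 1 with $p=1$ and $n=2$. Writing $V^\pm=\sum_jX_j^\pm$, one finds $S_1=(V^+-V^-)/m$ and

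$$
w^2D_2=J[V^-,V^+]=J\sum_j\Big[P_{j-1}(1-2\hat n_j)P_{j+1}-\big(X^+_{j+1}X^-_j+{\rm H.c.}\big)\Big].
$$

This is the known integrable large-mass limit [7], a constrained XXZ chain [17]. It conserves the number of charges. Each charge hops with amplitude $-J$, and each string of length zero costs an energy $J$. By (15), the error at times of order $1/J$ is $O(Lw)$.

To derive (6), take $w\to0$, then $L\to\infty$, and then $Jt\to\infty$. For one meson of total momentum $Q$, put $z=2\cos(Q/2)$. The length $\ell\ge0$ hops on a half-line with amplitude $-Jz$ and has potential $J$ at $\ell=0$.

This operator has one bound state, $\sqrt{1-z^2}\,(-z)^\ell$, exactly when $|z|<1$. For $z\neq0$ the rest of its spectrum is absolutely continuous, and its contribution at fixed $\ell$ decays by the Riemann–Lebesgue lemma. The initial meson has $\ell=0$ and uniformly distributed $Q$. By dominated convergence, the probability of length zero tends to

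$$
\int_{2\pi/3}^{4\pi/3}\frac{dQ}{2\pi}\,(1+2\cos Q)^2=1-\frac{3\sqrt3}{2\pi}.
$$
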